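\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\setlist[enumerate,1]{leftmargin=.4in,label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\cR}{\check R}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title[Matrix product states and the twisted reflection equation]{Integrable matrix product states, the energy current and the twisted reflection equation}
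\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix product state of an integrable spin chain is called integrable if all local charges of odd range annihilate it. We prove that a single such charge, for instance the energy current, is enough, and that the state then comes from an operator-valued solution of the twisted reflection equation. This holds for the Bazhanov--Jimbo $R$-matrices of types A, B, C, D with $q>0$ and for their rational limits, for every irreducible state that is not orthogonal to a ferromagnetic state. For the XXZ chain with $q$ transcendental, or a root of unity with $q^4\ne1$, the last assumption is not needed.
\end{abstract}

\maketitle
\setlength{\parskip}{1ex}

\section{Introduction}

Let $V=\C^N$ and let $R(u)\in\End(V^{\ot2})$ be a solution of the Yang--Baxter equation, with additive spectral parameter, such that $R(0)$ is the permutation operator $P$. On a ring of $L$ sites the transfer matrices commute, and the expansion
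\begin{equation}\label{t}
t(u)=\tr_0R_{10}(u)\cdots R_{L0}(u)=t(0)\exp\Big(\sum_{n\ge2}u^{n-1}Q_n\Big)
\end{equation}
defines the local charges. The charge $Q_n$ couples $n$ consecutive sites; $Q_2$ is the Hamiltonian and $Q_3$ is the energy current. By an \emph{odd charge} we mean a finite linear combination of $Q_3,Q_5,Q_7,\dots$.

Let $W$ be a finite-dimensional vector space. A tensor $A=\sum_iA_i\ot e_i\in\End(W)\ot V$ defines the \emph{matrix product state}
\begin{equation}\label{psi}
\psi_L=\sum_{i_1,\dots,i_L}\tr(A_{i_1}\cdots A_{i_L})\,e_{i_1}\ot\cdots\ot e_{i_L}.
\end{equation}
States with a longer period take this form after summing over their translates. We call $A$ \emph{irreducible} if the nonempty products of the $A_i$ span $\End(W)$. Every state \eqref{psi} is a sum of irreducible ones.

Piroli, Pozsgay and Vernier \cite{PPV1}, following the work of Ghoshal and Zamolodchikov in field theory \cite{GZ}, called such a state \emph{integrable} if it is annihilated by every odd charge. These are the initial states of solvable quenches, and they compute one-point functions in defect conformal field theory \cite{LKZ,LKL}. Their known source is the twisted reflection equation
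\begin{equation}\label{tRE}
R(u-v)\,\widetilde K_1(u)\,R^{\rm t_1}(-u-v)\,\widetilde K_2(v)=\widetilde K_2(v)\,R^{\rm t_1}(-u-v)\,\widetilde K_1(u)\,R(u-v),
\end{equation}
in which $\widetilde K(u)$ is an $N\times N$ matrix with entries in $\End(W)$. In trigonometric type A its invertible scalar solutions were classified by Regelskis and Vlaar \cite{RV}. Operator-valued solutions underlie the exact overlap formulas of \cite{Go}.

Integrability consists of infinitely many conditions. Starting from all of them, Pozsgay, Piroli and Vernier \cite{PPV2} argued that they are equivalent to a linear ``square root relation'', and that this relation leads to \eqref{tRE}. In practice the first condition, $Q_3\psi_L=0$, serves as a test. As far as we know its sufficiency has not been proved, even for the Heisenberg chain. The parallel problem for Hamiltonians was solved recently: conservation of the energy current produces all higher charges \cite{Ho2} and an $R$-matrix \cite{SSI}. Those arguments generate the charges with the boost operator, which interchanges odd and even charges, and they do not apply to states.

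In this paper we compare the following properties of an irreducible tensor $A$. Here $h$ is the derivative of $PR(u)$ at $u=0$, a subscript $j$ means that it acts on the sites $j,j+1$, and products of tensors are taken in $\End(W)$ and in the tensor algebra of $V$.
\begin{enumerate}[label=(\roman*)]
\item Some nonzero odd charge annihilates $\psi_L$ for all large $L$.
\item There is $J\in\End(W)\ot V^{\ot2}$ such that $[h_1,h_2]A^3=AJ-JA$.
\item $Q_n\psi_L=0$ for all odd $n$ and all $L\ge n$.
\item The square root relation \eqref{sqrt} has a rational solution with $K(0)=A^2$.
\item Equation \eqref{tRE} has a rational solution with entries $\widetilde K_{ij}(0)=A_iA_j$.
\end{enumerate}
Theorem \ref{T:main} states that (i)--(v) are equivalent for the Bazhanov--Jimbo $R$-matrices of types A, B, C, D with $q>0$, including the rational point $q=1$, provided that $\psi_L$ overlaps a ferromagnetic state for some $L$. No symmetry of the state, bound on $\dim W$ or invertibility of $\widetilde K$ is assumed. Theorem \ref{T:six} removes the assumption on the overlap for the XXZ chain when $q$ is transcendental or a root of unity with $q^4\neq1$. At the free fermion point the equivalence is false, see Remark \ref{R:free}.

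Thus integrability is decided by one finite linear system. For example, for the $SU(N)$ Heisenberg chain condition (ii) reads
\[
A_jA_kA_i-A_kA_iA_j=A_iJ_{jk}-J_{ij}A_k\qquad(1\le i,j,k\le N),
\]
and the assumption on the overlap is automatic if the $A_i$ are Hermitian. The choice $J_{jk}=[A_j,A_k]+g_{jk}$ with scalars $g_{jk}$ turns this into $[A_j,[A_k,A_i]]=g_{jk}A_i-g_{ij}A_k$. This recovers the known integrability of the states built from spin matrices or gamma matrices.

The main work is the implication from (i) to (iii). We expand the state in the number of magnons over the ferromagnet. One odd charge already excludes connected clusters of three or more magnons, much as a higher charge excludes particle production in Parke's argument \cite{Pa}. It follows that the odd charges have finitely many joint eigenvalues on each sector. If a nonzero eigenvalue contributed to the state, all its multiples would occur. This would give $t(-u)t(u)$ poles of unbounded order, which is impossible when $W$ is finite-dimensional.

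Section \ref{sec:2} collects what we need about the charges. Section \ref{sec:3} contains the two theorems and their proofs.

\section{The $R$-matrices and their charges}\label{sec:2}

\subsection{Definitions and preliminaries}

Let $E_{ij}$ be the matrix units and put $\bar\imath=N+1-i$. We write
\[
[u]=\frac{q^u-q^{-u}}{q-q^{-1}},\qquad b(u)=\frac{[u]}{[u+1]},\qquad\Delta=\frac{q+q^{-1}}2,
\]
with $[u]=u$ if $q=1$. In the braided form $\cR=PR$, the Bazhanov--Jimbo $R$-matrices \cite{Ba,Ji} are
\begin{equation}\label{R}
\cR(u)=1+b(u)\Big(\cR_q-q-\frac{q^{-u-\kappa}}{[u+\kappa]}\,\mathsf E\Big).
\end{equation}
In type A, with $N\ge2$, we have $\mathsf E=0$ and
\[
\cR_q=\sum_{i,j}q^{\delta_{ij}}E_{ji}\ot E_{ij}+(q-q^{-1})\sum_{i<j}E_{jj}\ot E_{ii}.
\]
This is the $R$-matrix of \cite{RV} at the multiplicative parameter $q^{-2u}$.

In types B, D we take $N\ge5$ and $\veps=1$. In type C we take $N\ge4$ even and $\veps=-1$. Put $\kappa=N/2-\veps$. For $i<\bar\imath$ put $\omega_i=q^{(N+1-\veps)/2-i}$ and $\omega_{\bar\imath}=\veps/\omega_i$, and for $i=\bar\imath$ put $\omega_i=1$. Then $\mathsf E=\veps\sum_{i,j}\omega_i\omega_jE_{ij}\ot E_{\bar\imath\bar\jmath}$ and
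\[
\cR_q=\sum_{i,j}q^{\delta_{ij}-\delta_{i\bar\jmath}}E_{ji}\ot E_{ij}+(q-q^{-1})\Big(\sum_{i<j}E_{jj}\ot E_{ii}-\veps\sum_{\bar\imath<j}\omega_i\omega_jE_{ij}\ot E_{\bar\imath\bar\jmath}\Big).
\]

We also use the symmetric \emph{six-vertex} $R$-matrix, a gauge transform of type A with $N=2$:
\begin{equation}\label{six}
\cR(u)=\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}\Big(b(u)E_{ij}\ot E_{ji}+\frac1{[u+1]}E_{ii}\ot E_{jj}\Big).
\end{equation}
The \emph{Hermitian case} means \eqref{R} with $q>0$, or \eqref{six} with $|q|=1$ and $q^4\ne1$. A function of $u$ is called \emph{rational} if it is a rational function of $w$, where $w=q^{2u}$ for \eqref{R}, $w=q^u$ for \eqref{six}, and $w=u$ if $q=1$.

A \emph{reference index} is any index $o$, subject to $o\ne\bar o$ in types B, C, D. It determines the ferromagnetic state $e_o^{\ot L}$. We give $e_o$ the \emph{weight} $0$, we give $e_{\bar o}$ the weight $2$ in types B, C, D, and we give all other basis vectors the weight $1$. The latter span a subspace $V_1$. We use the Yang--Baxter equation, the relation $\cR(u)\cR(-u)=1$, and the following facts, which can be read off from the formulas.

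\begin{lemma}\label{L:R}
The matrix $\cR(u)$ is symmetric, preserves the total weight and fixes $e_o\ot e_o$. In the Hermitian case $\Delta\neq0$ and the following hold.
\begin{enumerate}
\item For $e_i\in V_1$, the span of $e_o\ot e_i$ and $e_i\ot e_o$ is invariant. On it both off-diagonal entries of $\cR(u)$ equal $b=b(u)$, and the product of the diagonal entries is $1-2\Delta b+b^2$.
\item In types B, C, D the coefficient of $e_{\bar o}\ot e_o$ in $h(e_o\ot e_{\bar o})$ is $b'(0)[\kappa-1]/[\kappa]\ne0$. The components $\sigma_-$ and $\sigma_+$ of $h(e_o\ot e_{\bar o})$ and $h(e_{\bar o}\ot e_o)$ in $V_1\ot V_1$ are tensors of rank $N-2\ge2$.
\item The matrix $\cR(u)$ is real for real $u$. All its poles on the Riemann sphere of $w$ come from real values of $u$.
\end{enumerate}
\end{lemma}

Write $\cR_j$ for $\cR$ acting on the sites $j,j+1$. By the Baker--Campbell--Hausdorff formula, the coefficient of $u^{n-1}$ in $\log(\cR_1(u)\cR_2(u)\cdots)$ is a sum of iterated commutators of Taylor coefficients of the $\log\cR_j(u)$, each involving at most $n$ consecutive sites. Let $\mathsf q_n\in\End(V^{\ot n})$ be the sum of those that involve site $1$. For $L\ge n$ the charge $Q_n$ is the sum of the cyclic translates of $\mathsf q_n$, see \cite{Lu}. For instance $\mathsf q_2=h_1$ and $\mathsf q_3=\frac12[h_1,h_2]$.

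The series $\log\cR(u)$ is odd. So for odd $n$ each of these commutators has an even number of entries. In the Hermitian case the entries are real symmetric, and therefore
\begin{equation}\label{skew}
Q_n\text{ is real and skew-symmetric for odd }n\le L.
\end{equation}

\subsection{Wave functions on the infinite chain}

In this subsection we are in the Hermitian case and $o$ is fixed. A \emph{configuration} is a sequence $c=(c_j)_{j\in\Z}$ of indices with $c_j=o$ for almost all $j$. The remaining sites are \emph{occupied}, and the distance between the outermost ones is the \emph{diameter} of $c$. A \emph{wave function} is an arbitrary formal sum $\Phi=\sum_c\Phi(c)|c\rangle$. It is \emph{confined} if the configurations in its support have bounded diameter.

Since $\mathsf q_n$ and its transpose annihilate $e_o^{\ot n}$, the charges act on wave functions. They commute with each other, because they do so on long rings, and with the right translation $T$. As formal power series,
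\begin{equation}\label{tau}
\tau(u):=\cdots\cR_{-1}(u)\cR_0(u)\cR_1(u)\cdots=\exp\Big(\sum_{n\ge2}u^{n-1}Q_n\Big).
\end{equation}

Let $\cZ$ be the polynomial algebra in $Q_3,Q_5,\dots$. For a sequence $\chi=(\chi_3,\chi_5,\dots)$ let $\fm_\chi\subset\cZ$ be the ideal generated by all $Q_n-\chi_n$. A $\cZ$-module has \emph{finite spectrum} if it is annihilated by a finite product of such ideals. It is then a finite direct sum of \emph{$\chi$-components}, each annihilated by a power of $\fm_\chi$, and the projections are given by elements of $\cZ$.

Finite-dimensional modules have finite spectrum. The property passes to submodules and extensions. It also passes to tensor products, on which $Q_n$ acts as $Q_n\ot1+1\ot Q_n$, so that the sequences $\chi$ add.

The next lemma begins with an analysis of the terms of longest range, in the spirit of the proofs of non-integrability in \cite{Sh,Ho1}.

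\begin{lemma}\label{L:conf}
Let $Q$ be a nonzero odd charge and $p$ a nonzero polynomial. Let $\cN_M$ be the $\cZ$-module of confined wave functions of weight $M$ annihilated by $p(Q)$ and by $p(T)$. Then $\cN_1$ and $\cN_2$ have finite spectrum, and $\cN_M=0$ for $M\ge3$.
\end{lemma}

\begin{proof}
On configurations of positive diameter let $S_-$ and $S_+$ be the parts of $Q_2$ that increase the diameter by one, at the left and at the right end respectively. They commute. The coefficient of $u^k$ in $\tau(u)$ increases the diameter by at most $k$. The parts that increase it by exactly $k$ have the generating function $(1-uS_-)^{-1}(1+uS_+)$. Taking the logarithm, we see that $Q_{k+1}$ increases the diameter by at most $k$ and has the leading part
\begin{equation}\label{lead}
\tfrac1k\big(S_-^k-(-S_+)^k\big).
\end{equation}

\step{Step 1: $\cN_M=0$ for $M\ge3$.}

All configurations of weight $M$ have positive diameter. The leading part of $Q$ is a nonzero multiple of $S_-^m-S_+^m$ for some even $m$. It suffices to prove that this operator is injective, for then $p(Q)$ is injective on confined wave functions. Let $X$ be supported in diameter exactly $D$ and satisfy $S_-^mX=S_+^mX$. Then $S_-^nX=S_+^nX$ for some $n>2D+2$.

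By Lemma \ref{L:R}, the operator $S_\pm$ moves an outermost letter of weight one outwards, with a nonzero coefficient. An outermost letter of weight two either moves outwards, again with a nonzero coefficient, or splits into $\sigma_\pm$.

Suppose that, for some position of the left end, $X$ has a nonzero part $e_{\bar o}\ot X'$ starting with a letter of weight two. Consider the part of $S_-^nX$ that has the corresponding two ends, and in which a given site $j$, at distance greater than $D$ from both ends, is occupied. Up to empty sites it is a nonzero multiple of $\sigma_-\ot X'$, with $\sigma_-$ placed at the left end and at $j$. So it has rank $N-2\ge2$ with respect to the cut immediately to the left of $j$. The same part of $S_+^nX$ has the form $X''\ot\sigma_+$, with $\sigma_+$ placed at $j$ and at the right end, and it has rank at most one. This is a contradiction. The same argument applies to the right end.

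Thus both outermost letters have weight one throughout the support of $X$. As $M\ge3$, there is an occupied site between them. Hence the distance between the first two occupied sites exceeds $n$ in the support of $S_-^nX$, and it is less than $D$ in the support of $S_+^nX$. So both vanish, and $X=0$.

\step{Step 2: Weight one.}

The space $\cN_1$ is finite-dimensional, since it is annihilated by $p(T)$. For later use we compute the charges in weight one. By Lemma \ref{L:R}(a),
\[
\tau(u)=bT+\frac{1-2\Delta b+b^2}{1-bT^{-1}}=\frac{1+s\,(T-\Delta)}{1-s\,(T^{-1}-\Delta)},\qquad s=\frac{b}{1-\Delta b}=\frac{2[u]}{q^u+q^{-u}}.
\]
Since $s$ is odd in $u$ and $s'(0)\ne0$, every nonzero odd charge acts as
\begin{equation}\label{disp}
g(T)-g(T^{-1}),\quad\text{where $g(z)$ is a nonconstant polynomial in }(z-\Delta)^2.
\end{equation}

\step{Step 3: $\cN_2$ has finite spectrum.}

Let $\mathcal B_\zeta$ be the space of confined wave functions of weight two on which $T=\zeta\in\C^\times$. Factoring $p(T)$ gives a finite filtration of $\cN_2$ whose quotients embed in modules $\mathcal B_\zeta\cap\ker p(Q)$. So it suffices to treat these modules. The elements of $\mathcal B_\zeta$ with a given bound on the diameter form a finite-dimensional space. In large diameter an odd charge acts on the two letters separately. By \eqref{disp} it acts there as
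\begin{equation}\label{rel}
g(z)-g(z/\zeta)+g(\zeta/z)-g(1/z),
\end{equation}
where $z$ moves the right letter one step to the right.

Let $\zeta\ne1$. As $\Delta\ne0$, the two highest coefficients of $g$ are nonzero, and both occur in positive degree. So $g(z)-g(z/\zeta)$ has positive degree. Hence $Q$ strictly increases the maximal diameter of an element of $\mathcal B_\zeta$ as soon as this diameter exceeds a fixed constant. Therefore $\mathcal B_\zeta\cap\ker p(Q)$ is finite-dimensional.

Let $\zeta=1$. Then \eqref{rel} vanishes, so $Q_n\mathcal B_1$ is finite-dimensional for each odd $n$. This space is stable under $Q_2$. By \eqref{lead}, $Q_2$ strictly increases every positive maximal diameter, because $S_-=S_+$ on $\mathcal B_1$. So all the spaces $Q_n\mathcal B_1$ are supported in diameter zero. Their sum is a submodule of dimension at most one, and the quotient by it is annihilated by $\fm_0$.
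\end{proof}

\section{Integrable matrix product states}\label{sec:3}

\subsection{Telescoping}

Put $d=\dim W$ and $\cH_n=\End(W)\ot V^{\ot n}$. Let $F$ be the free algebra whose basis consists of the words in $1,\dots,N$, and let $F_{\ge n}$ be the span of the words of length at least $n$. A tensor $A$ is the same thing as a representation $\pi:F\to\End(W)$, $i\mapsto A_i$. For $X\in\cH_n$ and $L\ge n\ge1$ put
\[
X[L]=\sum_{j=0}^{L-1}t(0)^j\,\tr_W(XA^{L-n})\in V^{\ot L}.
\]
Here $t(0)$ is the cyclic shift, so $Q_n\psi_L=(\mathsf q_nA^n)[L]$. The coordinates of all the $X[L]$ define a linear form $f_X$ on $F_{\ge n}$. Statements of the following kind are familiar for injective matrix product states. We prove the version that we need.

\begin{lemma}\label{L:tel}
Let $A$ be irreducible.
\begin{enumerate}
\item If $J\in\cH_n$ and $AJ=\pm JA$, then $J=A^n\epsilon$ with $\epsilon\in\End(W)$ and $A\epsilon=\pm\epsilon A$. For the plus sign $\epsilon$ is a scalar.
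\item Let $X\in\cH_n$. If $f_X$ vanishes on a two-sided ideal $\mathcal J\subset F_{\ge n}$ with $\pi(\mathcal J)\ne0$, then $X=AJ-JA$ for some $J\in\cH_{n-1}$. In particular $X[L]=0$ for all $L\ge n$.
\item If $A$ is a composition factor of a tensor whose states are annihilated by an odd charge $Q$ for all large $L$, then the same is true of the states of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $A:W\to W\ot V$ is injective, and the images of the $A_i$ span $W$. For $n\ge1$ the second fact and $AJ=\pm JA$ give $J=AJ'$. The first fact then gives $AJ'=\pm J'A$. Now use induction and Schur's lemma.

(b) We have $\pi(\mathcal J)=\End(W)$. Let $n=1$, and let $\delta:F\to\End(W)$ be the derivation along $\pi$ with $\delta(i)=X_i$. Then $f_X=\tr\delta$. For $\xi\in\ker\pi$ and $\eta\in\mathcal J$ we get $0=f_X(\xi\eta)=\tr(\delta(\xi)\pi(\eta))$, so $\delta(\xi)=0$. Thus $\delta$ comes from a derivation of $\End(W)$, and this derivation is inner.

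Let $n\ge2$. Take $\xi=\sum_i\xi_i\,i$ and $\xi'=\sum_jj\,\xi'_j$ in $\ker\pi$, a word $v$ of length $n-2$, and $\eta\in\mathcal J$. In $f_X(\xi v\xi'\eta)$ the insertions of $X$ that miss $\xi$ or $\xi'$ contribute zero. One insertion remains. As $\eta$ is arbitrary,
\[
\sum_{i,j}\pi(\xi_i)\,X_{ivj}\,\pi(\xi'_j)=0.
\]
So the block matrix $(X_{ivj})_{i,j}$ maps the kernel of the row $(A_j)_j$ into the image of the column $(A_i)_i$. This means that $X=AY+Y'A$ with $Y,Y'\in\cH_{n-1}$. The forms $f_X$ and $f_{Y+Y'}$ agree on $F_{\ge n}$. By induction $Y+Y'=AJ'-J'A$, and we can take $J=Y+J'A$.

(c) Write $Q$ as the sum of the translates of one operator $\mathsf q$ on $n$ sites. The state of a tensor is the sum of the states of its composition factors. Let $\mathfrak k\subset F$ be the common kernel of the factors that are not isomorphic to $A$, so that $\pi(\mathfrak k)\ne0$. Put $\mathcal J=(\mathfrak kF_{\ge\ell})^2$ with $\ell$ large. The other factors contribute nothing on $\mathcal J$, since every insertion misses one of the two copies of $\mathfrak k$. So (b) applies to $X=\mathsf qA^n$.
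\end{proof}

By part (b), condition (iii) implies (ii). Clearly (ii) implies (i).

\subsection{The square root relation and the reflection equation}

Identify a tensor $K=\sum K_{ij}\ot e_i\ot e_j\in\cH_2$ with the matrix $(K_{ij})$. Identify an element of $\cH_4$ with the matrix whose rows and columns are labelled by its first two and its last two indices. Then $\cR_2(u+v)K(u)K(v)$ becomes $K_1(u)R^{\rm t_1}(u+v)K_2(v)$. Since $\cR$ is symmetric, $\cR_1$ and $\cR_3$ become left and right multiplication by $\cR$, and $PR^{\rm t_1}P=R^{\rm t_1}$. Therefore \eqref{tRE} for $\widetilde K(u)=K(-u)$ is the equation
\begin{equation}\label{vRE}
\cR_3(u-v)\,\cR_2(u+v)\,K(u)K(v)=\cR_1(u-v)\,\cR_2(u+v)\,K(v)K(u)
\end{equation}
in $\cH_4$. Put $G_j=\cR_{j+1}(-u)\cR_j(u)$. The square root relation of \cite{PPV2} is the equation
\begin{equation}\label{sqrt}
G_1\,A\,K(u)=K(u)\,A
\end{equation}
in $\cH_3$. The following proposition is essentially the picture proposed in \cite{PPV2}. We give a proof that uses only the irreducibility of $A$.

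\begin{prop}\label{P:K}
Let $A$ be irreducible. Then {\rm(iii)} and {\rm(iv)} are equivalent, and they follow from {\rm(v)}.

Suppose in addition that there is a row vector $\ell(u)\in(\End(U)\ot V^*)[[u]]$, with $U$ finite-dimensional, such that $\ell(0)A\in\End(U\ot W)$ is not nilpotent and
\begin{equation}\label{row}
\ell_1(u)\,\ell_2(v)\,\cR(u-v)=\ell_1(v)\,\ell_2(u).
\end{equation}
Then every solution of \eqref{sqrt} with $K(0)=A^2$ satisfies \eqref{vRE}. In particular {\rm(iv)} implies {\rm(v)}.
\end{prop}

\begin{proof}
Equation \eqref{sqrt} is a linear system with rational coefficients. If it has a nonzero formal solution, then it has a rational solution that is finite and nonzero at $u=0$. By Lemma \ref{L:tel}(a) this value is a multiple of $A^2$. So we may work with formal power series.

\step{Step 1: {\rm(iii)} is equivalent to {\rm(iv)}.}

Suppose that $K(0)=A^2$ and $G_1AK\equiv KA+u^nX$ modulo $u^{n+1}$, where $n\ge1$. We claim that
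\begin{equation}\label{obs}
t(-u)\,t(u)\,\psi_L\equiv\psi_L+u^nX[L]\pmod{u^{n+1}}\qquad\text{for }L\ge2n+2.
\end{equation}
The left-hand side is the state of the tensor $\mathbb A=G_1(A\ot1\ot1):\mathbb W\to\mathbb W\ot V$, where $\mathbb W=W\ot V^{\ot2}$. Choose a left inverse $K^+$ of $A^2:W\to\mathbb W$ and put $\mathbb A'=\mathbb A-u^nXK^+$. Modulo $u^{n+1}$ we have $\mathbb A'K=KA$. So the image of $K$ is a copy of $A$ inside $\mathbb A'$, and it is a direct summand over $\C[u]/(u^{n+1})$.

At $u=0$ we have $\mathbb A^k=A^k\ot1\ot1$. Thus, at $u=0$, any product of two components of $\mathbb A'$ vanishes on the quotient by the image of $K$. The state of the quotient is therefore divisible by $u^{n+1}$, and the state of $\mathbb A'$ is $\psi_L$. Restoring the term $u^nXK^+$ adds $u^nX[L]$, because $K^+A^{L-1}=A^{L-3}$. This proves \eqref{obs}.

By \eqref{t}, $t(-u)t(u)\psi_L=\exp(2\sum_{m\text{ odd}}u^{m-1}Q_m)\psi_L$. If (iii) holds, then \eqref{obs} and Lemma \ref{L:tel}(b) give $X=AJ-JA$. So $K-u^nJ$ solves \eqref{sqrt} modulo $u^{n+1}$, and induction on $n$ gives (iv). If (iv) holds, then \eqref{obs} with $X=0$ shows that each odd charge annihilates $\psi_L$ for large $L$. Lemma \ref{L:tel}(b) then gives (iii).

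\step{Step 2: {\rm(v)} implies {\rm(iv)}.}

At $v=0$ equation \eqref{vRE} reads $G_1G_2A^2K=KA^2$. In terms of $D=G_1AK-KA$ this is $G_1AD+DA=0$. If $u^nD_n$ is the lowest term of $D$, then $n\geq1$ and $AD_n=-D_nA$. By Lemma \ref{L:tel}(a), $D_n=A^3\epsilon$ with $A\epsilon=-\epsilon A$. Replacing $K$ by $K(1-\frac12u^n\epsilon)$ preserves the relation $G_1G_2A^2K=KA^2$ and removes $D_n$. Iterating, we obtain a formal solution of \eqref{sqrt}.

\step{Step 3: The reflection equation.}

Say that a tensor $Y$ with $n$ sites has \emph{type} $(a_1,\dots,a_n)$ if
\[
\cR_n(a_n)\cdots\cR_1(a_1)\,AY=YA.
\]
Then \eqref{sqrt} says that $K(u)$ has type $(u,-u)$. Types are concatenated under products. By the Yang--Baxter equation, applying $\cR_j(a_{j+1}-a_j)$ to $Y$ interchanges $a_j$ and $a_{j+1}$. So both sides of \eqref{vRE} have type $(u,v,-v,-u)$.

At $u=v=0$ the tensors of this type form the line $\C A^4$, by Lemma \ref{L:tel}(a). Hence the solutions over $\C[[u,v]]$ have rank at most one. So the left-hand side of \eqref{vRE} is $\gamma(u,v)$ times the right-hand side, for a scalar series $\gamma$ with $\gamma(0,0)=1$.

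Now apply $\ell_1(u)\ell_2(v)\ell_3(-v)\ell_4(-u)$ and use \eqref{row}. For $k(u)=\ell_1(u)\ell_2(-u)K(u)$ we obtain $k(u)k(v)=\gamma\,k(v)k(u)$. As $k(0)=(\ell(0)A)^2$ is not nilpotent, $\tr\big((k(u)k(v))^m\big)\ne0$ for some $m\ge1$. Hence $\gamma^m=1$, and so $\gamma=1$.
\end{proof}

\subsection{States with a ferromagnetic overlap}

The coefficient of $e_o^{\ot L}$ in $\psi_L$ is $\tr A_o^L$. It is nonzero for some $L$ exactly when $A_o$ is not nilpotent.

\begin{thrm}\label{T:main}
In the Hermitian case, let $A$ be an irreducible tensor such that $A_o$ is not nilpotent for some reference index $o$. Then conditions {\rm(i)--(v)} are equivalent.
\end{thrm}

We first pass to the infinite chain. Put $x=A_o$, and let $W_\times\ne0$ be the sum of its generalized eigenspaces for nonzero eigenvalues. Let $x^{-1}$ denote the inverse of $x$ on $W_\times$, extended by zero on $\ker x^d$. Define a wave function with values in $\End(W_\times)$ by
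\[
\Psi(c)=x^{-n}A_{c_{1-n}}\cdots A_{c_n}\,x^{-n}\qquad(n\text{ large}),
\]
and let $\Psi_M$ be its part of weight $M$. It has the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item Translating $c$ conjugates $\Psi(c)$ by a power of $x$. The elements $\Psi(c)x^k$ span $\End(W_\times)$, since $A$ is irreducible.
\item $\Psi(c\sqcup c')=\Psi(c)\Psi(c')$ if $c$ lies to the left of $c'$, with at least $d$ empty sites between them. Hence, for $z\in\cZ$ and a gap exceeding a constant that depends on $z$, the value $(z\Psi)(c\sqcup c')$ is obtained by letting $z$ act on $\Psi(c)\Psi(c')$ as on a tensor product.
\item Let $z\in\cZ$, and let $L$ exceed the diameter of $c$ by a constant that depends on $z$. Then the coordinate of $z\psi_L$ at $c$, wrapped around the ring, is $\tr\big((z\Psi)(c)\,x^L\big)$. For fixed $M$ and large $L$, every coordinate of weight $M$ is of this form.
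\end{enumerate}
We often use that the powers $x^k$ with $k$ large span the same subspace of $\End(W_\times)$ as all the powers $x^k$ with $k\in\Z$.

\begin{lemma}\label{L:poles}
For each configuration $c$, the power series $(\tau(-u)\tau(u)\Psi)(c)$ is rational. At each point of the Riemann sphere that does not come from a real $u$, the order of its pole is bounded independently of $c$.
\end{lemma}

\begin{proof}
We have $\tau(-u)\tau(u)=\cdots G_{-1}G_0G_1\cdots$. Let the occupied sites of $c$ lie in $[3-n,n]$. The factors $G_j$ with $j\le-n$ fix $\langle c|$. The covector $\langle c|G_{1-n}\cdots G_n$ is a finite linear combination of configurations occupying sites in $[1-n,n+2]$. Its coefficients lie in the algebra $\mathcal O$ generated by the entries of $\cR(\pm u)$. The remaining factors act only on the sites $j>n$. Hence
\begin{equation}\label{fg}
(\tau(-u)\tau(u)\Psi)(c)\in\sum_{i,j}\mathcal O\cdot\End(W)\cdot\Omega_{ij},
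\end{equation}
where the $u$-adic limits
\[
\Omega_{ij}=\lim_{k\to\infty}\langle i,j,o,\dots,o|\,G_1\cdots G_k\,A^{k+2}\,x^{-k-2}\in\End(W)[[u]]
\]
do not depend on $c$.

We have $\Omega_{oo}=xx^{-1}$. Splitting off $G_1$ gives a finite linear system for the other $\Omega_{ij}$:
\[
\Omega_{ij}=\sum_{a,i',j'}\langle i,j,o|G_1|a,i',j'\rangle\,A_a\,\Omega_{i'j'}\,x^{-1}.
\]
At $u=0$ it reads $\Omega_{ij}=A_i\Omega_{jo}x^{-1}$, which determines first the $\Omega_{io}$ and then all $\Omega_{ij}$. So the system is nondegenerate and its solution is rational. By Lemma \ref{L:R}(c) the elements of $\mathcal O$ have poles only at real $u$. Both claims now follow from \eqref{fg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Proposition \ref{P:K} applies with $\ell(u)=e_o^*$. So it remains to show that (i) implies (iii). Let $Q$ be a nonzero odd charge with $Q\psi_L=0$ for large $L$.

\step{Step 1: There is a polynomial $p\ne0$ with $p(Q)\Psi=p(T)\Psi=0$.}

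Let $\xi$ be a finite linear combination of configurations with $\Psi(\xi)=0$. Take $c'$ far to the right of $\xi$, and then take $L$ large. By (W2) and (W3),
\[
0=\tr\big((Q\Psi)(\xi\sqcup c')\,x^L\big)=\tr\big((Q\Psi)(\xi)\,\Psi(c')\,x^L\big).
\]
By (W1) the elements $\Psi(c')x^L$ that occur here span $\End(W_\times)$. So $(Q\Psi)(\xi)=0$. It follows that the finite-dimensional space spanned by the matrix entries of $\Psi$ is stable under $Q$. By (W1) it is also stable under $T$.

\step{Step 2: Each module $\cZ\Psi_M$ has finite spectrum.}

This is clear for $M=0$. By induction there is a finite product $I$ of ideals $\fm_\chi$ that annihilates $\cZ\Psi_{M'}\ot\cZ\Psi_{M-M'}$ for all $0<M'<M$. Let $z\in I$. By (W2), $z\Psi_M$ vanishes on every configuration that has a sufficiently long gap, so it is confined. By Step 1 its matrix entries lie in $\cN_M$. The claim follows from Lemma \ref{L:conf}.

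Write $\Psi_M=\sum_\chi\Psi_M^\chi$ for the decomposition into components, and choose $z_\chi\in\cZ$ with $\Psi_M^\chi=z_\chi\Psi_M$. We call $\chi$ \emph{visible in weight $M$} if $\tr(\Psi_M^\chi(c)x^L)\ne0$ for some $c$ and $L$.

\step{Step 3: If $\chi$ is visible in weight $M$, then every $\chi_n$ is purely imaginary.}

Let $\psi_{L,M}$ be the part of $\psi_L$ of weight $M$. By (W3), $z_\chi\psi_{L,M}\ne0$ for infinitely many $L$. For large $L$ this vector is annihilated by a power of $Q_n-\chi_n$, again by (W3). So $\chi_n$ is an eigenvalue of $Q_n$ on a long ring, and \eqref{skew} applies.

\step{Step 4: If $\chi$ is visible in weight $M$, then $\Psi_{kM}^{k\chi}\ne0$ for all $k\ge1$.}

Let $\cZ$ act on the function $\Phi(c_1,\dots,c_k)=\Psi_M(c_1)\cdots\Psi_M(c_k)$ of $k$ configurations as on a tensor product. Let $z\in\cZ$ annihilate $\Psi_{kM}$. By (W2), $z\Phi$ vanishes when $c_1,\dots,c_k$ are far apart and in this order. Translating the $c_i$ only inserts powers of $x$ between and around the factors. So $z\Phi$ vanishes identically.

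Applying $z_\chi$ in each variable, we see that $z$ annihilates
\[
\Phi^\chi(c_1,\dots,c_k)=\Psi_M^\chi(c_1)\cdots\Psi_M^\chi(c_k).
\]
This function is nonzero. Indeed, one of its values is $(\Psi_M^\chi(c)x^L)^kx^{-kL}$, and $\Psi_M^\chi(c)x^L$ is not nilpotent because its trace is nonzero. Moreover, $\Phi^\chi$ is annihilated by a power of $\fm_{k\chi}$. So the annihilator of $\Psi_{kM}$ lies in $\fm_{k\chi}$, which proves the claim.

\step{Step 5: Only $\chi=0$ can be visible.}

Let $\chi$ be visible in weight $M$, and put $\mu(u)=\exp(2\sum_{n\text{ odd}}\chi_nu^{n-1})$. By Step 4, for each $k$ there is $z\in\cZ$ such that $z\Psi_{kM}$ is nonzero and is annihilated by $\fm_{k\chi}$. Choose $c$ of weight $kM$ with $(z\Psi)(c)\ne0$. By \eqref{tau},
\[
\mu(u)^k\,(z\Psi)(c)=\big(z\,\tau(-u)\tau(u)\Psi\big)(c).
\]
The right-hand side is a finite linear combination, with constant coefficients, of the functions in Lemma \ref{L:poles}. Taking $k=1$ shows that $\mu$ is rational. Letting $k$ grow shows that it can have poles only at real $u$. By Step 3 we have $|\mu(u)|=1$ for small real $u$, hence along the whole real line. So $\mu$ has no poles at all. It is therefore constant, and $\chi=0$.

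\step{Step 6: Condition {\rm(iii)} holds.}

Fix $M$ and an odd $n$. Some power $Q_n^k$ annihilates $\Psi_M^0$, and by Step 5 the other components do not contribute to the traces in (W3). So $Q_n^k\psi_{L,M}=0$ for large $L$. By \eqref{skew} the matrix $Q_n$ is diagonalizable, and hence $Q_n\psi_{L,M}=0$ for large $L$.

Consequently $\tr((Q_n\Psi)(c)x^L)=0$ for every $c$, first for large $L$ and then for all $L$. By (W3) there is a number $r$, independent of the weight, such that $Q_n\psi_L$ vanishes at every word containing $r$ consecutive letters $o$. These words span a two-sided ideal of $F$, whose image under $\pi$ contains $x^r\ne0$. Lemma \ref{L:tel}(b) gives $Q_n\psi_L=0$ for all $L\ge n$.
\end{proof}

The theorem gives the classification of \cite{RV} an intrinsic meaning in terms of states.

\begin{crl}
Let $R$ be of type A with $N\ge3$, $q>0$ and $q\ne1$. Let $\phi\in V\ot V$ be an invertible matrix with a nonzero diagonal entry. Suppose that a nonzero odd charge annihilates $\phi^{\ot L/2}$ for all large even $L$. Then $\phi$ is the value, at multiplicative spectral parameter $1$, of one of the invertible scalar solutions of \eqref{tRE} classified in \cite[Thm.~3.12]{RV}.
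\end{crl}

\begin{proof}
Let $W=\C|0\rangle\oplus V$ and $A_i=|0\rangle\langle i|+\sum_k\phi_{ki}|k\rangle\langle0|$. The products $A_iA_j$ generate $\C\oplus\End(V)$, so $A$ is irreducible. We have $\langle0|A_iA_j|0\rangle=\phi_{ij}$, so some $A_o$ is not nilpotent. The state $\psi_L$ is the sum of the two translates of $\phi^{\ot L/2}$ for even $L$, and it is zero for odd $L$. So (iv) holds.

Conjugation by the grading operator of $W$ preserves \eqref{sqrt} and $K(0)$. By averaging we may therefore take $K$ block diagonal. By Proposition \ref{P:K} its scalar block solves \eqref{vRE}, and this block equals $\phi$ at $u=0$.
\end{proof}

\subsection{Arbitrary states of the XXZ chain}

Theorem \ref{T:main} does not cover states of zero magnetization, such as the N\'eel and dimer states. For the six-vertex $R$-matrix we can treat all states.

\begin{thrm}\label{T:six}
Let $R$ be given by \eqref{six}, where $q$ is transcendental or is a root of unity with $q^4\ne1$. Then conditions {\rm(i)--(v)} are equivalent for every irreducible tensor. In particular, any matrix product state that is annihilated by one nonzero odd charge for all large $L$ is integrable.
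\end{thrm}

At a root of unity we create a ferromagnetic overlap by applying a transfer matrix with cyclic auxiliary space, of the kind introduced by Bazhanov and Stroganov \cite{BS}. Let $\mathcal U=U_q(\mathfrak{sl}_2)$ be generated by $Z^{\pm1},X^\pm$ with $ZX^\pm=q^{\pm1}X^\pm Z$ and $[X^+,X^-]=(Z^2-Z^{-2})/(q-q^{-1})$. The standard Lax operator
\[
\cL(\la)=\begin{pmatrix}Z-\la^2Z^{-1}&\la(q-q^{-1})X^-\\ \la(q-q^{-1})X^+&Z^{-1}-\la^2Z\end{pmatrix}
\]
satisfies
\begin{equation}\label{RLL}
\cL_1(\la q^u)\,\cL_2(\la q^v)\,\cR(u-v)=\cR(u-v)\,\cL_1(\la q^v)\,\cL_2(\la q^u).
\end{equation}
So does the matrix product $\cM(\la)=\cL^{(1)}(\la)\cdots\cL^{(d)}(\la)$, whose entries lie in $\mathcal U^{\ot d}[\la]$. Define a tensor $B(\la)$ by $B_i(\la)=\sum_jA_j\ot\cM_{ij}(\la)$.

\begin{lemma}\label{L:cyc}
Let $A$ be irreducible and let $q$ be a root of unity with $q^4\ne1$. There is a finite-dimensional $\mathcal U^{\ot d}$-module $U$ such that $B_1(\la)$ is not nilpotent on $W\ot U$ for all but finitely many $\la$.
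\end{lemma}

\begin{proof}
In the two-dimensional representation, $\cL(q^{-1/2})$ is a nonzero multiple of $P$. In the $d$-th tensor power of this representation, $\cM_{1j_1}\cdots\cM_{1j_d}$ at $\la=q^{-1/2}$ therefore maps $e_1^{\ot d}$ to a nonzero multiple of $e_{j_d}\ot\cdots\ot e_{j_1}$. So these $2^d$ products are linearly independent over $\C$. As $A^d\ne0$, it follows that $B_1(\la)^d\ne0$.

The algebra $\mathcal U^{\ot d}[\la]$ is a Noetherian domain, so it embeds in a skew field. Over a skew field the $d$-th power of a nilpotent $d\times d$ matrix vanishes. Hence $B_1(\la)$ is not nilpotent.

At a root of unity $\mathcal U^{\ot d}$ is a finite module over a finitely generated central subalgebra \cite{DK}. So its simple modules have dimension at most some $d'$, and, since it is a domain, their annihilators have zero intersection. Choose a simple module $U$ on which the polynomial $B_1(\la)^{dd'}$ is nonzero.
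\end{proof}

\begin{proof}[Proof of Theorem \ref{T:six}]
The last statement follows from the first by Lemma \ref{L:tel}(c). Let $A$ be irreducible. We have to show that (i) implies (iii) and that (iv) implies (v).

\step{Step 1: Roots of unity.}

Take $U$ from Lemma \ref{L:cyc}. By \eqref{RLL} the first row of $\cM(\la q^u)$ satisfies \eqref{row}. So Proposition \ref{P:K} applies in full, and (iv) implies (v).

Assume (i). The state of $B(\la)$ is $\tr_U(\cM_1(\la)\cdots\cM_L(\la))\,\psi_L$. By \eqref{RLL} and the generic invertibility of $\cM$, the operator in front of $\psi_L$ commutes with $t(u)$. So the states of $B(\la)$ satisfy (i).

Choose a sequence $\la_k\to0$ such that $B_1(\la_k)$ is not nilpotent. Then $B(\la_k)$ has a composition factor $C^{(k)}$ whose first component is not nilpotent. We are in the Hermitian case, so $C^{(k)}$ satisfies (iii) by Lemma \ref{L:tel}(c) and Theorem \ref{T:main}. Along a subsequence, the pairs of invariant subspaces that define $C^{(k)}$ converge in a flag variety. The limit defines a nonzero subquotient of $B(0)$, whose states satisfy (iii) by continuity. By Lemma \ref{L:tel} so do the states of its composition factors.

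Now $\cM(0)$ is diagonal, with entries $Z^{\ot d}$ and $(Z^{-1})^{\ot d}$. So every composition factor of $B(0)$ has the form $(\zeta A_1,\zeta^{-1}A_2)$ with $\zeta\in\C^\times$. Its state is $\mathrm{diag}(\zeta,\zeta^{-1})^{\ot L}\psi_L$. This diagonal operator commutes with the charges, and hence $A$ satisfies (iii).

\step{Step 2: Transcendental $q$.}

Expand in $u\log q$ instead of $u$. This rescales the charges, so that the $\mathsf q_n$ have entries in $\mathbb Q[q^{\pm1},(q^4-1)^{-1}]$. By Lemma \ref{L:tel}(b), condition (i) amounts to a finite identity $\mathsf qA^m=AJ-JA$, where $\mathsf q$ is the density of an odd charge $Q\ne0$.

Suppose that this identity holds, but that some coordinate of $Q_n\psi_L$ is nonzero, with $n\le L$ odd. Adjoin to the above ring the entries of $A$ and $J$ and the coefficients of $Q$. Adjoin also the inverses of a nonzero coefficient of $Q$, of a determinant witnessing the irreducibility of $A$, and of the nonzero coordinate. We obtain a finitely generated $\mathbb Q$-algebra in which $q$ is transcendental. By Chevalley's theorem it has homomorphisms to $\C$ sending $q$ to any number outside a finite set, in particular to a root of unity. This contradicts Step 1.

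In the same way, a rational solution of \eqref{sqrt} with $K(0)=A^2$ that violates \eqref{vRE} could be specialized to such a solution at a root of unity. So (iv) implies (v).
\end{proof}

\begin{rmk}[{\it Free fermions}]\label{R:free}
The condition $q^4\ne1$ cannot be dropped from Theorem \ref{T:six}. For $\Delta=0$ the charges are quadratic in the Jordan--Wigner fermions. By \eqref{disp} the odd charges are then spanned by operators that move one fermion by $\pm2k$ sites, $k\ge1$. The sum of the translates of $(e_1\ot e_1\ot e_2\ot e_2)^{\ot L/4}$ is a matrix product state. It is annihilated by the operator with $k=2$, but for large $L$ not by $Q_3$.
\end{rmk}

\begin{rmk}[{\it Scope}]
For $q=1$ the $R$-matrix is invariant under $GL_N$, $O_N$ or $Sp_N$. So in Theorem \ref{T:main} it suffices that $\sum_i\xi_iA_i$ is not nilpotent for some covector $\xi$, which must be isotropic in the orthogonal case. An automorphism of $\C$ takes any transcendental number to a positive one, so Theorem \ref{T:main} also holds for every transcendental $q$. We have not treated the remaining algebraic values of $q$. Outside the setting of Theorem \ref{T:six} we do not know whether the assumption on the overlap can be removed.
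\end{rmk}

\end{document}
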